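\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,booktabs}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{cor}{Corollary}[subsection]
\theoremstyle{definition}
\newtheorem{df}{Definition}[subsection]
\newtheorem{ex}{Example}[subsection]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[subsection]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Hor}{\mathcal{H}}
\newcommand{\Ver}{\mathcal{V}}
\newcommand{\mf}{\mathfrak}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ImH}{\operatorname{Im}\HH}

\begin{document}

\title{Homogeneous quaternionic K\"ahler and $3$-$(\alpha,\delta)$-Sasaki
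manifolds of arbitrary signature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a homogeneous quaternionic K\"ahler manifold of arbitrary signature and
non-zero scalar curvature is symmetric as soon as the transitive Lie algebra has a
non-zero quadratic Casimir element. Nothing is assumed about the isotropy group or about
completeness. This classifies, in all signatures, the quaternionic K\"ahler manifolds of
non-zero scalar curvature and the $3$-$(\alpha,\delta)$-Sasaki manifolds that are
homogeneous under a reductive group. For general groups no countable list exists: we
construct homogeneous $3$-$(\alpha,\delta)$-Sasaki manifolds of dimension $8k+7$ whose
isomorphism classes correspond to the $\GL(k,\HH)$-orbits of real quartic forms on
$\HH^k$. Some of them have a non-symmetric base and a transitive unimodular group, which
is impossible in the Riemannian case.
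\end{abstract}

\tableofcontents

\section{Introduction and basic notions}

\subsection{Introduction}

Homogeneous Riemannian quaternionic K\"ahler (qK) manifolds of non-zero scalar curvature
are completely known. Wolf \cite{Wolf} attached a compact symmetric qK space to the
highest root of a simple Lie algebra, and Alekseevsky \cite{Al68} showed that there are
no other compact homogeneous examples. The corresponding list of homogeneous $3$-Sasaki
manifolds is due to Boyer, Galicki and Mann \cite{BGM}, see also \cite{GRS}. In negative
curvature, Alekseevsky and Cort\'es \cite{AC97} proved that a transitive unimodular group
forces the space to be symmetric. The work of B\"ohm and Lafuente \cite{BL} finally showed
that every homogeneous qK manifold of negative scalar curvature is one of the Alekseevsky
spaces \cite{Al75,Cortes}. There are countably many of these. Agricola, Dileo and Stecker
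\cite{ADS} constructed homogeneous $3$-$(\alpha,\delta)$-Sasaki manifolds over them and
described those with symmetric base by Lie-theoretic data.

Much less is known when the metric is indefinite. The symmetric spaces were classified in
\cite{AC05}, and Cort\'es \cite{Cortes} found homogeneous examples of non-reductive
groups. Cort\'es and Meinke \cite{CM} proved local symmetry for spaces of index $4$ and
large dimension whose isotropy group is irreducible over $\HH$. The Riemannian arguments
do not carry over, even for a simple group. The isotropy algebra may have no invariant
complement, the metric may be incomplete, and a tensor of length zero need not vanish.

In this paper we extend the theorem of Wolf and Alekseevsky to all signatures and all
isotropy groups. Section 1 fixes the notation and establishes the canonical submersion of
\cite{ADS} without a definiteness assumption. The main result is proved in Section 2: if
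a transitive Lie algebra of automorphisms has a non-zero invariant element in its
symmetric square, then it is absolutely simple and the manifold is a real form of a Wolf
space (Theorem \ref{thm.main}). We apply the moment map of Galicki and Lawson \cite{GL}
to this element and obtain a symmetric endomorphism of the quaternionic structure bundle.
That bundle is positive definite in every signature, so the endomorphism can be
diagonalized. Differentiating twice then produces Killing fields whose flows contain the
geodesic symmetries. For compact groups, the idea of combining the moment map with an
invariant scalar product and looking for $\mf{sp}(1)$-subalgebras in its image goes back
to Swann \cite{Sw91,Sw99}.

In Section 3 we deduce that the formulas of \cite{ADS}, applied to all suitable real
forms, give every $3$-$(\alpha,\delta)$-Sasaki manifold that is homogeneous under a
reductive group. Section 4 shows that the remaining Riemannian results have no indefinite
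analogue. Homogeneous $3$-$(\alpha,\delta)$-Sasaki manifolds have continuous moduli
already in dimension $15$, and the theorem of \cite{AC97} on unimodular groups fails. We
do not obtain a classification for arbitrary groups. In particular, we leave open whether
there is a geodesically complete homogeneous indefinite qK manifold of non-zero scalar
curvature that is not symmetric.

\subsection{Quaternionic K\"ahler manifolds of arbitrary signature}

Manifolds are connected, metrics are pseudo-Riemannian, and $n\geq1$. The triple $(ijk)$
always stands for an even permutation of $(123)$. We use the convention
$R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$.

Let $(N^{4n},g)$ carry a parallel subbundle $Q\subset\mf{so}(TN)$ which is locally spanned
by almost complex structures $I_1,I_2,I_3$ with $I_iI_j=I_k$. We call such a frame
\emph{admissible} and put $\omega_a=g(I_a\,\cdot\,,\cdot)$. The scalar product
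\[
\langle J,J'\rangle=-\frac1{4n}\tr(JJ')
\]
on $Q$ is positive definite, and the admissible frames are its oriented orthonormal
frames. The normalizer of $Q_x$ in $\mf{so}(T_xN)$ is the direct sum of $Q_x$ and its
centralizer. We write $A^Q$ for the $Q$-component of an element $A$ of the normalizer.

\begin{df}
The triple $(N,g,Q)$ is a \emph{quaternionic K\"ahler manifold} if there is a constant
$\nu$ such that
\begin{equation}\label{eq.RQ}
R(X,Y)^Q=-\nu\sum_{a=1}^3\omega_a(X,Y)I_a .
\end{equation}
An \emph{infinitesimal automorphism} is a Killing field whose flow preserves $Q$.
\end{df}

For $n\geq2$ condition \eqref{eq.RQ} is automatic. In all dimensions the metric is Einstein
with scalar curvature $8n(n+2)\nu$, see \cite{AC05}. We shall often use that a Killing
field $X$ is determined by the values of $X$ and $\nabla X$ at a single point.

\subsection{Indefinite $3$-$(\alpha,\delta)$-Sasaki manifolds and the canonical submersion}

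We take the definition of \cite{AD} and allow the horizontal metric to be indefinite.
Consider a manifold $M^{4n+3}$ with a metric $g$ and an orthogonal splitting
$TM=\Hor\oplus\Ver$. Suppose that $\Ver$ has a frame $\xi_1,\xi_2,\xi_3$ with
$g(\xi_a,\xi_b)=\delta_{ab}$, and that $\Hor$ carries skew-symmetric almost complex
structures with $\varphi_i\varphi_j=\varphi_k$. They are extended to $\Ver$ by
$\varphi_i\xi_i=0$ and $\varphi_i\xi_j=-\varphi_j\xi_i=\xi_k$. Put
$\eta_a=g(\xi_a,\cdot)$ and $\Phi_a^{\Hor}(X,Y)=g(X_\Hor,\varphi_aY_\Hor)$.

\begin{df}
These data form a \emph{$3$-$(\alpha,\delta)$-Sasaki structure}, for real constants
$\alpha\neq0$ and $\delta$, if
\begin{equation}\label{eq.3ad}
F_i:=d\eta_i+2\delta\,\eta_j\wedge\eta_k=2\alpha\Phi_i^{\Hor}.
\end{equation}
The structure is \emph{degenerate} if $\delta=0$.
\end{df}

For given $\alpha$ and $\delta$ the forms $\eta_a$ determine all other tensors. Indeed,
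$\Ver$ is the common kernel of the $F_a$, and the $F_a$ determine $\varphi_a$ and $g$ on
$\Hor$. An \emph{automorphism} is therefore a diffeomorphism preserving each $\eta_a$. The
Riemannian case of the next statement is proved in \cite[Section 2]{ADS}.

\begin{prop}\label{prop.subm}
The distribution $\Ver$ is integrable. The metric $g|_\Hor$ and the span of the
$\varphi_a|_\Hor$ descend to a qK structure with $\nu=2\alpha\delta$ on every local leaf
space $N$. If $\delta=0$, each $\varphi_a$ descends to a parallel complex structure.
\end{prop}

\begin{proof}
Differentiating \eqref{eq.3ad} gives
\begin{equation}\label{eq.bianchi}
dF_i=2\delta(\eta_k\wedge F_j-\eta_j\wedge F_k).
\end{equation}
Since $\iota_{\xi_a}F_b=0$, Cartan's formula shows that the flow of $\xi_a$ rotates the
triple $(F_1,F_2,F_3)$, and fixes it if $\delta=0$. Hence the flow preserves $\Ver$,
together with the metric and the quaternionic structure which the triple defines on
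$TM/\Ver$. Thus $\Ver$ is integrable and both objects descend.

A local section of the submersion yields an admissible frame $I_a$ on $N$. We keep the
symbols $\eta_a$ and $F_a$ for the pull-backs, so that $F_a=-2\alpha\omega_a$. Define a
metric connection on $Q$ by $DI_i=2\delta(\eta_k\otimes I_j-\eta_j\otimes I_k)$. By
\eqref{eq.bianchi}, the $Q$-valued form $\sum_a\omega_a\otimes I_a$ is $D$-closed. If an
admissible frame is $D$-parallel at a point $x$, its three K\"ahler forms are therefore
closed at $x$. By Hitchin's lemma \cite[Lemma 6.8]{Hitchin} the frame is then
$\nabla$-parallel at $x$. This lemma is a pointwise linear statement about the tensors
$\nabla I_a$, so it holds in every signature by complexification. It follows that $Q$ is
parallel and that $\nabla$ induces $D$. The curvature of $D$ is given by
\[
[R,I_i]=2\delta(F_kI_j-F_jI_k)=-4\alpha\delta(\omega_kI_j-\omega_jI_k),
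\]
which is \eqref{eq.RQ} with $\nu=2\alpha\delta$.
\end{proof}

Infinitesimal automorphisms of $M$ project to infinitesimal automorphisms of $N$. The
kernel of this projection is easy to describe.

\begin{lemma}\label{lem.vertical}
Let $X=\sum_af_a\xi_a$ be a vertical infinitesimal automorphism on a connected open subset
of $M$. If $\delta\ne0$ then $X=0$. If $\delta=0$ then the $f_a$ are constant.
\end{lemma}

\begin{proof}
The condition $L_X\eta_i=0$ reads $df_i=2\delta(f_j\eta_k-f_k\eta_j)$, which settles the
case $\delta=0$. Applying $d$ and restricting to $\Hor$ gives $\delta(f_jF_k-f_kF_j)=0$,
and the $F_a$ are linearly independent at every point.
\end{proof}

\section{Quadratic Casimir elements and geodesic symmetries}

\subsection{The moment map}

Let $X$ be an infinitesimal automorphism of a qK manifold $N$. Then $\nabla X$ normalizes
$Q$, and we put
\[
\mu_X=(\nabla X)^Q\in\Gamma(Q).
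\]
For $\nu\neq0$ this is the moment map of \cite{GL}, up to a constant factor. It is natural,
so $L_Y\mu_X=\mu_{[Y,X]}$ for any two infinitesimal automorphisms. The Killing identity
$\nabla_Y(\nabla X)=R(Y,X)$ and \eqref{eq.RQ} give
\begin{equation}\label{eq.moment}
\langle\nabla_Y\mu_X,J\rangle=\nu\,g(JX,Y),\qquad Y\in T_xN,\ J\in Q_x.
\end{equation}
In particular, if $\nu\neq0$ and $\mu_X$ vanishes on a non-empty open set, then $X=0$.

The following lemma contains the central computation. We state it for arbitrary solutions
of an equation of type \eqref{eq.moment}, so that it also covers the degenerate case in
Section \ref{sec.deg}.

\begin{lemma}\label{lem.key}
Let $X_1,\dots,X_m$ be infinitesimal automorphisms of a qK manifold $N$ and let
$\varepsilon_r=\pm1$. Let $\mu_1,\dots,\mu_m$ be sections of $Q$ satisfying
\[
\langle\nabla_Y\mu_r,J\rangle=\tau\,g(JX_r,Y)
\]
for a constant $\tau\neq0$. Suppose that the symmetric form
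\[
c(J,J')=\sum_r\varepsilon_r\langle\mu_r,J\rangle\langle\mu_r,J'\rangle
\]
on $Q$ has constant eigenvalues. Then there is a function $\lambda$ on $N$ such that, for
all $x\in N$ and $J\in Q_x$, the Killing field
$Z_J=\sum_r\varepsilon_r\langle\mu_r(x),J\rangle X_r$ satisfies
\[
Z_J(x)=0,\qquad(\nabla Z_J)_x=\lambda(x)J .
\]
\end{lemma}

\begin{proof}
Define a bundle map $V\colon Q\to TN$ and a $g$-symmetric endomorphism $b$ of $TN$ by
\[
V(J)=\sum_r\varepsilon_r\langle\mu_r,J\rangle X_r,\qquad
bY=\sum_r\varepsilon_r\,g(X_r,Y)X_r .
\]
Then $V(J)=Z_J(x)$ for $J\in Q_x$, and
\begin{equation}\label{eq.dc}
(\nabla_Yc)(J,J)=2\tau\,g(JV(J),Y).
\end{equation}
The scalar product on $Q$ is positive definite and the eigenvalues of $c$ are constant.
Hence, near any point, there is a smooth admissible frame $I_a$ of eigenvectors, with
constant eigenvalues $c_a$. In this frame
\[
(\nabla_Yc)(I_a,I_a)=Y(c_a)-2c_a\langle\nabla_YI_a,I_a\rangle=0 .
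\]
By \eqref{eq.dc} we get $I_aV(I_a)=0$ for each $a$. Therefore $V=0$ on all of $N$, which is
the first assertion.

Now differentiate $V=0$. For $J\in Q_x$ and $Y\in T_xN$ this yields
\[
0=(\nabla_YV)(J)=\tau\sum_r\varepsilon_r\,g(JX_r,Y)X_r+\nabla_YZ_J
=-\tau\,bJY+\nabla_YZ_J ,
\]
that is,
\begin{equation}\label{eq.bJ}
(\nabla Z_J)_x=\tau\,bJ .
\end{equation}
The left hand side is skew-symmetric. As $b$ is symmetric and $J$ is skew-symmetric, $b$
commutes with $J$, and this holds for every $J\in Q_x$. The left hand side of
\eqref{eq.bJ} also normalizes $Q_x$. Thus
\[
2bI_3=[bI_1,I_2]\in Q_x .
\]
This element of $Q_x$ commutes with $I_3$, so it is a multiple of $I_3$. Hence $b$ is a
multiple of the identity, and the claim follows from \eqref{eq.bJ} with
$\tau b=\lambda\,\id$.
\end{proof}

The lemma yields a criterion for local symmetry in which no homogeneity is assumed.

\begin{prop}\label{prop.sym}
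Let $N$ be a qK manifold with $\nu\neq0$ and let $X_1,\dots,X_m$, $m\geq1$, be linearly
independent infinitesimal automorphisms. Suppose that
$c=\sum_r\varepsilon_r\,\mu_{X_r}\otimes\mu_{X_r}$ has constant eigenvalues. Then for all
$x\in N$ and $J\in Q_x$ there is a field $\sigma_J$ in the span of the $X_r$ with
\[
\sigma_J(x)=0,\qquad(\nabla\sigma_J)_x=J .
\]
In particular, $N$ is locally symmetric.
\end{prop}

\begin{proof}
By \eqref{eq.moment}, Lemma \ref{lem.key} applies with $\mu_r=\mu_{X_r}$ and $\tau=\nu$.
Taking the $Q$-component of $(\nabla Z_J)_x=\lambda(x)J$ gives
\[
\sum_r\varepsilon_r\langle\mu_r,J\rangle\mu_r=\lambda J .
\]
So $c=\lambda\langle\cdot,\cdot\rangle$ and $\lambda$ is constant. Assume that $\lambda=0$.
Then every $Z_J$ vanishes to first order at a point and is the zero field. The $X_r$ are
linearly independent, so $\langle\mu_r(x),J\rangle=0$ for all $r$, $x$ and $J$. Then
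\eqref{eq.moment} gives $X_r=0$, a contradiction. Hence $\lambda\neq0$, and we put
$\sigma_J=Z_J/\lambda$.

If $J^2=-\id$, the flow of $\sigma_J$ at time $\pi$ is defined near $x$. It is an isometry
that fixes $x$ and has differential $\exp(\pi J)=-\id$ there.
\end{proof}

\subsection{Homogeneous quaternionic K\"ahler manifolds}

A Lie algebra of vector fields is \emph{transitive} if its values span every tangent space.
A \emph{quadratic Casimir element} of a Lie algebra $\mf g$ is an $\ad$-invariant element of
$S^2\mf g$. It is allowed to be degenerate.

\begin{df}
A \emph{Wolf triple} $(\mf g,\mf s,\mf h)$ consists of an absolutely simple real Lie algebra
$\mf g$, a proper subalgebra $\mf s\cong\mf{sp}(1)$ and its centralizer $\mf h$, such that
\begin{equation}\label{eq.wolf}
\mf g=\mf h\oplus\mf s\oplus\mf p
\end{equation}
with $\mf p$ a sum of copies of the standard $\mf s$-module $\HH$.
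\end{df}

Equivalently, $\mf s^\C$ is the $\mf{sl}(2,\C)$ of a highest root of $\mf g^\C$, see
\cite{Wolf}. Looking at the $\mf s$-types one finds
$[\mf h\oplus\mf s,\mf p]\subset\mf p$ and $[\mf p,\mf p]\subset\mf h\oplus\mf s$. Thus
$(\mf g,\mf h\oplus\mf s)$ is a real form of the symmetric pair of a Wolf space.

\begin{theorem}\label{thm.main}
Let $N$ be a qK manifold of arbitrary signature and non-zero scalar curvature. Let $\mf g$
be a transitive Lie algebra of infinitesimal automorphisms that has a non-zero quadratic
Casimir element. Then
\begin{enumerate}[a)]
\item $N$ is locally symmetric,
\item the isotropy algebra at any point is $\mf h\oplus\mf s$ for a Wolf triple
$(\mf g,\mf s,\mf h)$, and $\mf s$ acts on the tangent space as $Q$,
\item $\mf g$ contains every infinitesimal automorphism of $N$.
\end{enumerate}
If $\mf g$ comes from the action of a Lie group, then $N$ is a symmetric space and in
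particular geodesically complete.
\end{theorem}

\begin{proof}
Write the Casimir element as $\sum_r\varepsilon_rX_r\otimes X_r$ with linearly independent
$X_r\in\mf g$ and $\varepsilon_r=\pm1$. Its invariance and the naturality of $\mu$ imply that
$c=\sum_r\varepsilon_r\mu_{X_r}\otimes\mu_{X_r}$ satisfies $L_Yc=0$ for all $Y\in\mf g$. Since
$\mf g$ is transitive, the eigenvalues of $c$ are constant. Proposition \ref{prop.sym} now
gives a), and shows that all the fields $\sigma_J$ lie in $\mf g$. If $\mf g$ comes from a
group action, these fields are complete and the geodesic symmetries are globally defined.

Fix $x\in N$, with isotropy algebra $\mf k$. The isotropy representation embeds $\mf k$ into
the normalizer of $Q_x$, and it maps $\mf s=\mf s_x=\{\sigma_J:J\in Q_x\}$ onto $Q_x$. Hence
\[
\mf k=\mf h\oplus\mf s,\qquad\mf h=\{X\in\mf k:\mu_X(x)=0\},\qquad[\mf h,\mf s]=0 .
\]
Let $\mf p$ be an $\mf s$-invariant complement of $\mf k$. As an $\mf s$-module it is
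isomorphic to $T_xN\cong\HH^n$. This gives the decomposition \eqref{eq.wolf} into isotypic
components, and $\mf h$ is the centralizer of $\mf s$.

We show that $\mf g^\C$ is simple. Extend $\mu$ complex linearly and let
$\mf i\subset\mf g^\C$ be an ideal containing some $X\neq0$. By \eqref{eq.moment}, the set of
points $x$ with $\mu_X(x)\neq0$ is open and dense. Take such a point and decompose $X$
according to \eqref{eq.wolf} at $x$. The map $Y\mapsto\mu_Y(x)$ is $\mf s_x$-equivariant and
takes values in the adjoint module, so it vanishes on $\mf h$ and $\mf p$. The
$\mf s_x^\C$-component of $X$ is therefore non-zero. It belongs to $\mf i$, because $\mf i$ is
an $\mf s_x$-submodule. Since $\mf s_x^\C$ is simple, it is contained in $\mf i$.

Thus every non-zero ideal contains $\mf s_x^\C$ for an open dense set of points $x$. It
follows that no non-zero ideal is abelian and that any two non-zero ideals meet
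non-trivially. So $\mf g^\C$ is simple, which proves b).

The last three paragraphs only used that $\mf g$ is transitive and contains the fields
$\sigma_J$. They apply equally to the Lie algebra $\tilde{\mf g}\supset\mf g$ of all
infinitesimal automorphisms. Its component $\tilde{\mf p}$ contains $\mf p$ and has dimension
$4n$, so the two agree. Then $\mf p\oplus[\mf p,\mf p]\subset\mf g$ is a non-zero ideal of the
simple Lie algebra $\tilde{\mf g}$. This proves c).
\end{proof}

\begin{cor}\label{cor.main}
Let $N$ be a qK manifold of arbitrary signature and non-zero scalar curvature, and let $G$
be a connected Lie group acting on $N$ effectively by automorphisms.
\begin{enumerate}[a)]
\item If $G$ is reductive and has an open orbit, then $G$ is simple and transitive, and $N$
is a symmetric space.
\item If $G$ is transitive and $N$ is naturally reductive with respect to $G$, then $N$ is a
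symmetric space.
\item If $G$ is transitive and $N$ is not symmetric, then $\mf g$ has trivial centre and no
non-zero semisimple ideal.
\end{enumerate}
\end{cor}

\begin{proof}
A reductive Lie algebra has a non-degenerate invariant symmetric form, whose inverse is a
Casimir element. By Theorem \ref{thm.main}, $G$ is simple and the open orbit is a symmetric
space, hence geodesically complete. A boundary point of the orbit would be joined to the
orbit by a geodesic of $N$, and would therefore lie in it. So the orbit is all of $N$, which
proves a).

In b), let $\mf m$ be a naturally reductive complement. The transitive ideal
$\mf m+[\mf m,\mf m]$ carries a non-degenerate invariant symmetric form by Kostant's theorem,
see \cite{Ovando} for indefinite metrics. For c), note that the square of a central element
and the inverse Killing form of a semisimple ideal are Casimir elements of $\mf g$.
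\end{proof}

\begin{rem}
\begin{enumerate}[a)]
\item The proof uses no root theory, no integration and no invariant complement to the
isotropy algebra. For compact groups it gives a short proof of the theorem of \cite{Al68}.
\item The Wolf triples can be read off from the classification of symmetric qK spaces in
\cite{AC05}. They are listed in Table \ref{table.wolf}. Those with compact $\mf h$ give the
Wolf spaces and their non-compact duals.
\end{enumerate}
\end{rem}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.15}
\[
\begin{array}{llll}
\toprule
\mf g&\mf h&n&\\
\midrule
\mf{sp}(p+1,q)&\mf{sp}(p,q)&p+q&n\geq1\\
\mf{su}(p+2,q)&\mf u(p,q)&p+q&n\geq1\\
\mf{sl}(l+1,\HH)&\mf{gl}(l,\HH)&2l&l\geq1\\
\mf{so}(p+4,q)&\mf{so}(p,q)\oplus\mf{sp}(1)&p+q&n\geq3\\
\mf{so}^*(2l+4)&\mf{so}^*(2l)\oplus\mf{sl}(2,\R)&2l&l\geq2\\
\midrule
\mf g_{2(-14)},\ \mf g_{2(2)}&\mf{sp}(1)&2&\\
\mf f_{4(-52)},\ \mf f_{4(4)}&\mf{sp}(3)&7&\\
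\mf f_{4(-20)},\ \mf f_{4(4)}&\mf{sp}(2,1)&7&\\
\mf e_{6(-78)},\ \mf e_{6(2)}&\mf{su}(6)&10&\\
\mf e_{6(-14)},\ \mf e_{6(2)}&\mf{su}(4,2)&10&\\
\mf e_{6(-26)},\ \mf e_{6(6)}&\mf{sl}(3,\HH)&10&\\
\mf e_{7(-133)},\ \mf e_{7(-5)}&\mf{so}(12)&16&\\
\mf e_{7(-5)}&\mf{so}(8,4)&16&\\
\mf e_{7(-25)},\ \mf e_{7(7)}&\mf{so}^*(12)&16&\\
\mf e_{8(-248)},\ \mf e_{8(-24)}&\mf e_{7(-133)}&28&\\
\mf e_{8(-24)},\ \mf e_{8(8)}&\mf e_{7(-5)}&28&\\
\bottomrule
\end{array}
\]
\caption{Wolf triples, with $\dim\mf p=4n$}\label{table.wolf}
\end{table}

\section{Homogeneous $3$-$(\alpha,\delta)$-Sasaki manifolds of reductive groups}

In this section $G$ is a connected Lie group that acts transitively and almost effectively
by automorphisms on a $3$-$(\alpha,\delta)$-Sasaki manifold $M^{4n+3}=G/H$ with origin $o$.
Elements of $\mf g$ are identified with their fundamental vector fields. Brackets are taken
in $\mf g$, so they are opposite to those of the vector fields. From $L_X\eta_a=0$ one
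obtains
\begin{equation}\label{eq.eta}
\eta_a([X,Y])=-d\eta_a(X,Y),\qquad X,Y\in\mf g .
\end{equation}

\subsection{The non-degenerate case}

The formulas below are those of \cite[Theorem 3.1.1]{ADS}, where they define the Riemannian
examples with symmetric base. We show that no other structures occur.

\begin{theorem}\label{thm.3ad}
Let $\delta\neq0$ and suppose that $\mf g$ has a non-zero quadratic Casimir element, for
instance that $G$ is reductive. Then the Lie algebra $\mf h$ of $H$ belongs to a Wolf triple
$(\mf g,\mf s,\mf h)$, and $\Ver_o=\mf s$, $\Hor_o=\mf p$. The Reeb vectors $\xi_a\in\mf s$
satisfy $[\xi_i,\xi_j]=2\delta\xi_k$, and in terms of the Killing form $K$ of $\mf g$,
\begin{equation}\label{eq.formulas}
g|_{\Ver}=\frac{-K}{4\delta^2(n+2)},\qquad
g|_{\Hor}=\frac{-K}{8\alpha\delta(n+2)},\qquad
\varphi_a|_\Hor=\frac1\delta\ad\xi_a .
\end{equation}
Conversely, for every Wolf triple and all $\alpha,\delta\neq0$ these formulas define a
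homogeneous $3$-$(\alpha,\delta)$-Sasaki manifold. Up to coverings, the manifolds in question
are thus listed by Table \ref{table.wolf}.
\end{theorem}

\begin{proof}
Let $N$ be a local leaf space around $o$ and let $x$ be the image of $o$. By Proposition
\ref{prop.subm} and Lemma \ref{lem.vertical}, $\mf g$ acts faithfully and transitively on the
qK manifold $N$, and $\nu=2\alpha\delta\neq0$. By Theorem \ref{thm.main}, the isotropy algebra
at $x$ is $\mf h'\oplus\mf s$ for a Wolf triple $(\mf g,\mf s,\mf h')$. It contains $\mf h$
with codimension $3$. The elements of $\mf h$ commute with each $\varphi_a$ at $o$, so
$\mf h\subset\mf h'$. Hence $\mf h=\mf h'$, and evaluation at $o$ identifies $\mf s$ with
$\Ver_o$.

By \eqref{eq.eta} and \eqref{eq.3ad} we have at $o$, for all $Y\in\mf g$,
\[
\eta_i([\xi_i,Y])=0,\qquad\eta_i([\xi_j,Y])=2\delta\eta_k(Y),\qquad
\eta_i([\xi_k,Y])=-2\delta\eta_j(Y).
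\]
Taking $Y\in\mf s$ gives $[\xi_i,\xi_j]=2\delta\xi_k$. So $\frac1\delta\ad\xi_a$, $a=1,2,3$, act
on $\mf p$ as the unit imaginary quaternions. In particular $\ad\xi_i$ is invertible on
$\mf p$, and the first equation shows that $\mf p=\Hor_o$. Moreover $K(\mf s,\mf h)=0$ and
\[
K(\xi_a,\xi_b)=-(8\delta^2+4n\delta^2)\,\delta_{ab}=-4\delta^2(n+2)\,\delta_{ab},
\]
which is the first formula in \eqref{eq.formulas}.

The Ricci tensor of the symmetric pair $(\mf g,\mf h\oplus\mf s)$ is $-\frac12K|_{\mf p}$. By
Proposition \ref{prop.subm} it also equals $4(n+2)\alpha\delta\,g|_\Hor$. This is the second
formula. Finally, for $X,Y\in\mf p$ equation \eqref{eq.eta} gives
\[
-2\alpha\,g(X,\varphi_aY)=\eta_a([X,Y])=\frac{-K(\xi_a,[X,Y])}{4\delta^2(n+2)}
=\frac{K(X,[\xi_a,Y])}{4\delta^2(n+2)}=-\frac{2\alpha}{\delta}\,g(X,[\xi_a,Y]),
\]
and the third formula follows.

For the converse, let $H$ be the identity component of the centralizer of $\mf s$ in a
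connected group $G$ with Lie algebra $\mf g$. The tensors \eqref{eq.formulas} are
$H$-invariant, and the $\varphi_a$ are skew-symmetric and satisfy the quaternion relations on
$\mf p$. Equation \eqref{eq.eta} holds for any invariant $1$-form. Read backwards, the
computations above give \eqref{eq.3ad} on $\mf s\times\mf s$ and on $\mf p\times\mf p$. On
$\mf s\times\mf p$ both sides vanish.
\end{proof}

\subsection{The degenerate case}\label{sec.deg}

The quaternionic Heisenberg groups are degenerate $3$-$(\alpha,\delta)$-Sasaki manifolds
\cite{AD}, and their centres provide Casimir elements. A non-degenerate Casimir element,
however, cannot occur.

\begin{theorem}
If $\delta=0$, then $\mf g$ carries no non-degenerate invariant symmetric bilinear form. In
particular, $G$ is not reductive.
\end{theorem}

\begin{proof}
Assume that there is such a form and let $X_r$ be an orthonormal basis, with signs
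$\varepsilon_r$. The maps
\[
m_a\colon M\to\mf g,\qquad m_a(y)=\sum_r\varepsilon_r\,\eta_a(X_r)(y)\,X_r,
\]
are $G$-equivariant. Hence their scalar products
$\sum_r\varepsilon_r\eta_a(X_r)\eta_b(X_r)$ are constant.

For $X\in\mf g$ we have $d(\eta_a(X))=-\iota_XF_a=2\alpha\,g(\varphi_aX_\Hor,\cdot)$. So the
functions $\eta_a(X_r)$ descend to a local leaf space $N$ around $o$, on which the $I_a$ are
parallel. Lemma \ref{lem.key} applies to the projections of the $X_r$, with
$\mu_r=\sum_a\eta_a(X_r)I_a$ and $\tau=2\alpha$. At the image of $o$, the field $Z_{I_a}$ is
the projection of $m_a(o)$. It preserves $I_1,I_2,I_3$, so its covariant derivative commutes
with $Q$. This forces $\lambda=0$ and therefore $Z_{I_a}=0$.

By Lemma \ref{lem.vertical}, the field $m_a(o)$ is a constant combination of the Reeb fields,
so it is central in $\mf g$. By equivariance $m_a$ is constant. Then all functions
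$\eta_a(X_r)$ are constant and all $X_r$ are vertical. This contradicts transitivity.
\end{proof}

\section{Homogeneous examples with continuous moduli}

\subsection{A construction from hyperk\"ahler manifolds}

We use a warped product construction that is known in the Riemannian case, see for instance
\cite{AFISUV}. Let $(B,g_B,I_1,I_2,I_3)$ be a contractible hyperk\"ahler manifold of any
signature. Regard its K\"ahler forms as the components of an $\ImH$-valued $2$-form
$\omega^B$ and choose a $1$-form $\gamma$ with $d\gamma=2\omega^B$. On
\[
N(B)=\R\times\ImH\times B,\qquad M(B)=\Sp(1)\times N(B),
\]
with coordinates $q\in\Sp(1)$, $r\in\R$ and $z\in\ImH$, put
\[
\beta=dz+\gamma,\qquad\eta=q^{-1}dq+e^{2r}q^{-1}\beta q,\qquad
g_N=dr^2+e^{4r}\sum_a\beta_a^2+e^{2r}g_B .
\]

\begin{prop}\label{prop.cusp}
\begin{enumerate}[a)]
\item The components of $\eta$ define a $3$-$(-1,1)$-Sasaki structure on $M(B)$ with base
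$(N(B),g_N)$.
\item The $(0,4)$-curvature tensor of the base is $R_0+e^{2r}R^B$, where $R_0$ is a parallel
tensor that depends only on $g_N$ and $Q$. The base is locally symmetric only if $B$ is flat.
\item Let $\psi$ be a diffeomorphism of $B$ with $\psi^*\omega^B=s\,u\omega^Bu^{-1}$ for some
$s>0$ and $u\in\Sp(1)$. Then there is a function $f\colon B\to\ImH$, unique up to an additive
constant, such that
\[
(q,r,z,y)\longmapsto\big(uq,\ r-\tfrac12\log s,\ s\,uzu^{-1}+f(y),\ \psi(y)\big)
\]
is an automorphism of $M(B)$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\theta^0=dr$ and $\theta^a=e^{2r}\beta_a$. Then $d\eta+\eta\wedge\eta=2q^{-1}\omega q$,
where
\[
\omega_i=\theta^0\wedge\theta^i+\theta^j\wedge\theta^k+e^{2r}\omega_i^B .
\]
These are the K\"ahler forms of an almost hyper-Hermitian structure with metric $g_N$, and
conjugation by $q$ rotates them. The $i$-th component of $\eta\wedge\eta$ is
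$2\eta_j\wedge\eta_k$. Hence \eqref{eq.3ad} holds with $\alpha=-1$ and $\delta=1$, which proves
a).

For b), let $\epsilon^v$ be a local orthonormal coframe of $B$ in which the $I_a$ have their
standard matrices, and let $\Gamma^v_w$ be its connection forms. With $\theta^v=e^r\epsilon^v$
we have
\[
d\theta^0=0,\qquad d\theta^a=2\theta^0\wedge\theta^a+2e^{2r}\omega_a^B,\qquad
d\theta^v=\theta^0\wedge\theta^v-\sum_w\Gamma^v_w\wedge\theta^w .
\]
Consider the metric connection on $N(B)$ which makes $\theta^0,\dots,\theta^3$ parallel and has
the connection forms $\Gamma^v_w$ in the remaining directions. Its curvature is $e^{2r}R^B$.
Its torsion is parallel, with constant coefficients that depend only on the signature of $B$.
The Riemannian curvature is therefore $e^{2r}R^B$ plus a term $R_0$ which is quadratic in this
torsion, and which is the same as for flat $B$. For flat $B$ the metric $g_N$ is the
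horospherical form of the quaternionic hyperbolic metric of the given signature. So $R_0$ is
the curvature tensor of a quaternionic space form. It is built from $g_N$ and $Q$ and is
parallel. The coframe is $\nabla$-parallel along the $r$-lines, and in it the coefficients of
$e^{2r}R^B$ are proportional to $e^{-2r}$. Hence $\nabla R\ne0$ unless $R^B=0$.

For c), the form $s\,u\gamma u^{-1}-\psi^*\gamma$ is closed. The given map preserves $\eta$ if
and only if it pulls $\beta$ back to $s\,u\beta u^{-1}$, that is, if and only if $f$ is a
primitive of this form.
\end{proof}

\begin{rem}
Replacing $\eta$ by $\eta/\delta$ and $g|_\Hor$ by $-g|_\Hor/(\alpha\delta)$ turns $M(B)$ into a
$3$-$(\alpha,\delta)$-Sasaki manifold for any prescribed $\alpha,\delta\neq0$.
\end{rem}

\subsection{Moduli and unimodular groups}

We apply the construction to the hyperk\"ahler symmetric spaces of Alekseevsky and Cort\'es
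\cite{AC01}. Write $E=\HH^{k,k}=E_+\oplus E_-$ as a sum of two null quaternionic subspaces.
Algebraic curvature tensors of hyperk\"ahler type on $E$ correspond to quartic forms $S$ on the
complex vector space $(E,I_1)$ that are real, in the sense that $S(I_2v)=\overline{S(v)}$. Let
$\mathcal S_k$ be the space of those forms that factor through $E/E_+\cong\HH^k$. It has
dimension $\binom{2k+3}4$ and carries an action of $\GL(k,\HH)\subset\Sp(k,k)$.

For $S\in\mathcal S_k$ the curvature tensor $R_S$ vanishes whenever one argument lies in $E_+$,
and the operators $R_S(X,Y)$ take values in $E_+$. Hence they annihilate $R_S$, and $R_S$ is the
curvature of a simply connected hyperk\"ahler symmetric space $B_S$. Its transvection algebra is
graded, with $E_-$, the holonomy algebra and $E_+$ in degrees $1$, $2$ and $3$. It is therefore
nilpotent, and $B_S$ is diffeomorphic to $\R^{8k}$.

\begin{theorem}\label{thm.moduli}
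Let $k\geq1$ and $S,S'\in\mathcal S_k$.
\begin{enumerate}[a)]
\item The $3$-$(\alpha,\delta)$-Sasaki manifold $M(B_S)$ is homogeneous of dimension $8k+7$. Its
base is not locally symmetric if $S\neq0$.
\item $M(B_S)$ and $M(B_{S'})$ are locally isomorphic if and only if $S$ and $S'$ lie in the
same $\GL(k,\HH)$-orbit. The isomorphism classes thus depend on at least $\binom{2k+3}4-4k^2$
real parameters.
\item A unimodular Lie group acts transitively by automorphisms on $M(B_S\times\HH^{1,1})$. Its
base is not locally symmetric if $S\ne0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Every linear similarity of $E$ that preserves the $(1,3)$-tensor $R_S$ is the differential of a
similarity of $B_S$ fixing the origin. This applies to the unit quaternions, which rotate the
K\"ahler forms. It also applies to $t\,\id_{E_-}\oplus t^3\,\id_{E_+}$, which multiplies them by
$t^4$. So every pair $(s,u)$ occurs in Proposition \ref{prop.cusp} c). The transvections act
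transitively on $B_S$, and the additive constants in $f$ give all translations in $z$. Hence
$M(B_S)$ is homogeneous. The statements on the base in a) and c) follow from Proposition
\ref{prop.cusp} b).

Forms in the same orbit give isomorphic spaces $B_S$. Conversely, by homogeneity a local
isomorphism may be assumed to preserve the point $q=1$, $r=0$, $z=0$ over the origin. Its
differential is an $\HH$-linear isometry of the horizontal space $\HH\oplus E$. It preserves
$R_0$, so it maps $R_S$ to $R_{S'}$ and $S$ to $S'$, both extended trivially to $\HH\oplus E$.
The kernel of a real quartic form is a quaternionic subspace, and the forms that $S$ and $S'$
induce modulo their kernels are equivalent over $\HH$. Both quotients are quotients of $\HH^k$,
so the equivalence lifts to an element of $\GL(k,\HH)$. This proves b).

For c), choose a closed connected subgroup $P\subset\Sp(1,1)$ that is two-dimensional and
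non-abelian. Consider the automorphisms of Proposition \ref{prop.cusp} c) with
$\psi=(\psi_1,\psi_2)$, where $\psi_1$ is a similarity of $B_S$ and $\psi_2$ is an affine map of
$\HH^{1,1}$ with linear part in $\R_+\cdot\Sp(1)\cdot P$. They form a Lie group $G$, which is
transitive as in a). The maps $\psi=(\id,p)$ with $p\in P$, lifted so that $f$ vanishes at the
origin, embed $P$ into the isotropy group. This splits the natural homomorphism $G\to P$.

The composition factors of $P$ on the Lie algebra of the kernel of $G\to P$ are trivial, apart
from those coming from the translations of $\HH^{1,1}$. On $\HH^{1,1}$ the group $P$ acts with
determinant $1$. Hence the modular function $\Delta$ of $G$ restricts to that of $P$, which is
onto $\R_+$. So $G=(\ker\Delta)\,P$, and $\ker\Delta$ is transitive. The kernel of the modular
function is always unimodular.
\end{proof}

\begin{ex}
For $k=1$ the space $\mathcal S_1$ consists of the traceless symmetric $3\times3$ matrices, and
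$\GL(1,\HH)$ acts by rotations and positive scalings. The invariant
$\det S/(\tr S^2)^{3/2}$ ranges over an interval. We obtain a one-parameter family of pairwise
non-isomorphic homogeneous $3$-$(\alpha,\delta)$-Sasaki manifolds of dimension $15$. For
$\alpha\delta<0$ their bases have signature $(8,4)$. By comparison, the first Riemannian example
with non-symmetric base has dimension $19$ \cite{ADS}. Part c) gives non-symmetric qK manifolds
of signature $(12,8)$ with a transitive unimodular group, so the theorem of \cite{AC97} does not
extend to indefinite metrics.
\end{ex}

\begin{rem}
The bases in Theorem \ref{thm.moduli} are geodesically incomplete. Indeed, geodesics orthogonal
to the $z$-directions project to geodesics of $dr^2+e^{2r}g_B$, and along a null geodesic of this
metric $e^r$ is an affine function of the parameter. It can be non-constant because $g_B$ is
indefinite. These examples therefore do not answer the question on complete spaces raised in the
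introduction. By Theorem \ref{thm.main}, no transitive Lie algebra of a non-symmetric example can
have a non-zero quadratic Casimir element.
\end{rem}

\end{document}
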